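\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A short proof of Tuza's conjecture for random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahn and Park, and independently Bennett, Cushman and Dudek, proved that for every $p=p(n)$ the random graph $G_{n,p}$ satisfies Tuza's conjecture with high probability. Both proofs analyse a random greedy packing process. We give a short elementary proof in which no process is analysed. The required lower bound on the triangle packing number follows from one inequality for the probability that adding an edge increases that number.
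\end{abstract}

\maketitle

\section{Introduction}

For a graph $H$, let $\nu(H)$ be the maximum number of edge-disjoint triangles, and let $\tau(H)$ be the minimum size of a \emph{cover}, a set of edges containing an edge of every triangle. Tuza \cite{Tuza} conjectured that $\tau(H)\le 2\nu(H)$. Haxell \cite{Haxell} proved $\tau\le\frac{66}{23}\nu$. Recent preprints \cite{Yi,Wang,Vuong} improve the constant, the latest to $\frac83$. We give a new proof of the following theorem.

\begin{theorem}[Kahn--Park \cite{KP}; Bennett--Cushman--Dudek \cite{BCD}]\label{main}
For every $p=p(n)\in[0,1]$,
\[
\pr\bigl(\tau(G_{n,p})\le 2\nu(G_{n,p})\bigr)\to1\qquad\text{as }n\to\infty .
\]
\end{theorem}

\subsection*{Previous proofs}
Bennett, Dudek and Zerbib \cite{BDZ} proved the theorem outside a window of roughly $0.48\le p\sqrt n\le 4.25$. Bennett, Cushman and Dudek \cite{BCD} closed the window by applying the differential equation method to an online packing process and to the triangle-free process. These two papers use the model with a fixed number of edges.

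The simplest proof we know of is that of Kahn and Park \cite{KP}, later extended to hypergraphs by Basit and Galvin \cite{BG}. For $np^2=\Theta(1)$, they couple the triangles near an edge with a Galton--Watson tree, to unbounded depth, and solve the random greedy packing process on that tree. They compare the result with a cover built from a random bipartition, verifying the comparison numerically on eight intervals. For small $np^2$ they use subcriticality of the tree and a min--max theorem for trees of triangles. For $np^2\to\infty$ they use a fractional version of Pippenger's hypergraph matching theorem.

\subsection*{What is new}
Let $\theta$ be the probability that inserting a given pair as an edge increases $\nu$, and let $q$ be the probability that the pair has a common neighbour. Our main point is that, for $np^2=\Theta(1)$,
\[
\theta\ \ge\ q\,(1-2\theta)-o(1).
\]
The reason is that deleting the three edges of a triangle one at a time must lower $\nu$ at some step, and the second and third deletions each do so with probability only $\theta+o(1)$. This takes a symmetry argument and one second moment (Lemma~\ref{key}). Since $\binom n2\theta$ is the derivative of $\E\nu$ in $p$, integration then gives the packing bound.

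This argument replaces the branching process, the coupling and the greedy process. Two smaller simplifications complete the proof. A random splitting of the edges replaces Pippenger's theorem, and the final comparison reduces to evaluating one function at two points. From \cite{KP} we keep the plan of comparing a packing bound with a bipartition cover, but we use none of its results.

\subsection*{Notation and tools}
Write $G=G_{n,p}$, with vertex set $\{1,\dots,n\}$, and $m=\binom n2p$. Limits may be taken along any subsequence of values of $n$. For a pair $e$ of vertices, $H+e$ and $H-e$ denote $H$ with $e$ made present and absent, respectively.

Besides the inequalities of Markov and Chebyshev and Fatou's lemma, we use two textbook facts. For every real function $f$ of a graph on $\{1,\dots,n\}$,
\begin{align}
\frac{\mathrm d}{\mathrm dp}\,\E f(G)&=\sum_e\E\bigl[f(G+e)-f(G-e)\bigr],\label{russo}\\
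\Var f(G)&\le p(1-p)\sum_e\E\bigl[(f(G+e)-f(G-e))^2\bigr],\label{ES}
\end{align}
where the sums are over all pairs. The first is the Margulis--Russo formula; it follows from the chain rule on giving each pair its own probability. The second is the Efron--Stein inequality \cite[Theorem~3.1]{BLM}.

\section{Packing}

Put
\[
\Delta_e(H)=\nu(H+e)-\nu(H-e)\in\{0,1\},\qquad \theta=\theta_n(p)=\E\,\Delta_e(G).
\]
The value $\Delta_e(H)$ does not depend on whether $e\in H$. By symmetry, $\theta$ does not depend on $e$.

\begin{lemma}\label{key}
If $np^2\to d\in(0,\infty)$ and $q=1-e^{-d}$, then $\theta\ge q(1-2\theta)-o(1)$.
\end{lemma}

\begin{proof}
Let $L$ consist of the last $\lceil n^{3/4}\rceil$ vertices, and fix distinct $x,y\in L$. For $z\notin L$, let $A_z$ be the event that $z$ is the least common neighbour of $x$ and $y$. These events are disjoint, and
\[
\sum_{z\notin L}\pr(A_z)=1-(1-p^2)^{n-|L|}\to q .
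\]
On $A_z$ we have the telescoping sum
\begin{equation}\label{tel}
\begin{split}
\Delta_{xy}(G)+\Delta_{xz}(G-xy)&+\Delta_{yz}(G-xy-xz)\\
&=\nu(G+xy)-\nu(G-xy-xz-yz)\ \ge\ 1,
\end{split}
\end{equation}
where the inequality holds because the triangle $xyz$ can be added to any packing of $G-xy-xz-yz$.

We claim that, given $A_z$, the second and third terms on the left of \eqref{tel} each have expectation $\theta+o(1)$, uniformly in $z$. The lemma follows from this, since then
\[
\theta\ \ge\ \sum_{z\notin L}\pr(A_z)\,\E[\Delta_{xy}(G)\mid A_z]\ \ge\ q(1-2\theta)-o(1).
\]

To prove the claim, fix $z$. For $u\in L\setminus\{x\}$ and $i\in\{0,1\}$, let $B_u^i$ be the event that
\[
xu\notin G,\qquad \one_{\{uz\in G\}}=i,\qquad\text{$x$ and $u$ have no common neighbour less than $z$.}
\]
The events $A_z$ and $B_y^i$ impose the same condition on the pairs other than $xy,xz,yz$, and $\Delta_{xz}$ ignores the pair $xz$. Hence
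\begin{align*}
\E[\Delta_{xz}(G-xy)\mid A_z]&=\E[\Delta_{xz}(G)\mid B_y^1],\\
\E[\Delta_{yz}(G-xy-xz)\mid A_z]&=\E[\Delta_{xz}(G-xy-yz)\mid A_z]=\E[\Delta_{xz}(G)\mid B_y^0],
\end{align*}
where in the second line we first exchanged $x$ and $y$.

Fix $i$ and put $Z=\sum_{u\in L\setminus\{x\}}\one_{B_u^i}$. Permuting the vertices of $L\setminus\{x\}$ preserves $\Delta_{xz}$ and the law of $G$, and permutes the events $B_u^i$. So $\E[\Delta_{xz}(G)\mid B_y^i]=\E[\Delta_{xz}(G)Z]/\E Z$, and therefore
\begin{equation}\label{avg}
\bigl|\E[\Delta_{xz}(G)\mid B_y^i]-\theta\bigr|\ \le\ \frac{\E|Z-\E Z|}{\E Z}\ \le\ \frac{\sqrt{\Var Z}}{\E Z}.
\end{equation}
The following estimates are uniform in $z$. First, $\pr(B_u^i)=p^i(1-p)^{2-i}(1-p^2)^{z-1}=\Omega(p)$, so $\E Z=\Omega(n^{1/4})$. Second, for $u\ne v$, a vertex less than $z$ is adjacent to $x$ and to at least one of $u,v$ with probability $2p^2-p^3$. Thus
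\[
\frac{\pr(B_u^i\cap B_v^i)}{\pr(B_u^i)\,\pr(B_v^i)}
=\left(\frac{1-2p^2+p^3}{(1-p^2)^2}\right)^{z-1}=1+O(np^3).
\]
It follows that $\Var Z/(\E Z)^2\le 1/\E Z+O(np^3)=o(1)$. With \eqref{avg}, this proves the claim.
\end{proof}

\begin{corollary}\label{pack}
If $np^2\to d\in(0,\infty)$, then
\[
\E\nu(G)\ge\frac m3\Bigl(1-\frac1{\sqrt{1+2d}}-o(1)\Bigr).
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{key},
\[
\liminf\theta_n(p)\ \ge\ \frac q{1+2q}=\frac13\Bigl(1-\frac1{3e^d-2}\Bigr)\ \ge\ \frac13\bigl(1-(1+2d)^{-3/2}\bigr).
\]
Here $3e^d-2\ge(1+2d)^{3/2}$ because the two sides agree at $0$ and their derivatives satisfy $3e^d\ge3\sqrt{1+2d}$. Apply this bound with $tp$ in place of $p$, for each fixed $t\in(0,1]$. By \eqref{russo} and Fatou's lemma,
\[
\frac{\E\nu(G)}m=\int_0^1\theta_n(tp)\,\mathrm dt
\ \ge\ \frac13-\frac13\int_0^1\frac{\mathrm dt}{(1+2t^2d)^{3/2}}-o(1).
\]
The last integrand has antiderivative $t/\sqrt{1+2t^2d}$.
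\end{proof}

\section{Covering}

Colour the vertices red or blue, uniformly and independently. The monochromatic edges form a cover, so $\E\tau(G)\le m/2$ for every $p$. As in \cite{KP}, some of these edges can be spared.

\begin{lemma}\label{cover}
If $np^2\to d\in(0,\infty)$, then $\E\tau(G)\le\bigl(\frac12-\frac{11}{24}e^{-d/2}+o(1)\bigr)m$.
\end{lemma}

\begin{proof}
Take every monochromatic edge whose ends have a common neighbour of the other colour. Then take one edge from each triangle not yet covered. Such a triangle is monochromatic, and no vertex of the other colour is adjacent to two or more of its vertices. So the expected size of this cover is at most
\begin{multline*}
\frac m2\Bigl(1-\Bigl(1-\frac{p^2}2\Bigr)^{n-2}\Bigr)
+\frac14\binom n3p^3\Bigl(1-\frac{3p^2-2p^3}2\Bigr)^{n-3}\\
=\Bigl(\frac12-\frac12e^{-d/2}+\frac d{12}e^{-3d/2}+o(1)\Bigr)m .
\end{multline*}
Now use $de^{-d}\le\frac12$.
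\end{proof}

\section{Proof of Theorem~\ref{main}}

It suffices to show that every subsequence has a further subsequence along which the theorem holds. So we may assume that $np^2\to d\in[0,\infty]$, and that $np$ is either bounded or tends to infinity.

Let $T$ be the number of triangles of $G$, and $D$ the number of pairs of triangles sharing an edge. If $np$ is bounded, then $\E D=O(n^4p^5)=o(1)$. With probability tending to $1$ we then have $D=0$, and so $\tau(G)=\nu(G)$.

Assume from now on that $np\to\infty$, and put
\[
X=2\nu(G)-\tau(G),\qquad M=m\min\{1,np^2\}.
\]
Then $M\to\infty$. Adding an edge increases each of $\nu$ and $\tau$ by $0$ or $1$, so it changes $X$ by at most $2$. It changes nothing unless its ends have a common neighbour, which has probability at most $\min\{1,np^2\}$. Hence \eqref{ES} gives $\Var X\le4M$. It is therefore enough to prove
\begin{equation}\label{goal}
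\liminf\ \E X/M>0,
\end{equation}
since Chebyshev's inequality then gives $\pr(X<0)=O(1/M)=o(1)$.

\medskip\noindent\emph{Case 1: $d\le\frac14$.}
Clearly $\tau(G)\le T$. Discarding one triangle from each pair sharing an edge shows that $\nu(G)\ge T-D$. Also $\E T=\binom n3p^3\sim M/3$ and $\E D=m\binom{n-2}2p^4=(d/2+o(1))M$. So
\[
\E X\ge\E T-2\E D=\bigl(\tfrac13-d+o(1)\bigr)M,
\]
which gives \eqref{goal}.

\medskip\noindent\emph{Case 2: $\frac14<d<\infty$.}
Corollary~\ref{pack} and Lemma~\ref{cover} give
\[
\frac{\E X}m\ \ge\ \frac{e^{-d/2}}6\Bigl(\frac{11}4-h(d)\Bigr)-o(1),
\qquad\text{where }h(d)=e^{d/2}\Bigl(\frac4{\sqrt{1+2d}}-1\Bigr).
\]
With $r=\sqrt{1+2d}$ we have
\[
h'(d)=-\frac{e^{d/2}}{2r^3}\,(r-2)(r^2-2r-4).
\]
So $h$ decreases until $r=2$, increases until $r=1+\sqrt5$, and decreases thereafter. Its maximum on $[\frac14,\infty)$ is therefore one of
\[
h\bigl(\tfrac14\bigr)=e^{1/8}\bigl(4\sqrt{2/3}-1\bigr)<\tfrac87\cdot\tfrac73,
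\qquad
h\bigl(\tfrac52+\sqrt5\bigr)=e^{(5+2\sqrt5)/4}\bigl(\sqrt5-2\bigr)<11\cdot\tfrac14,
\]
where we used $(5+2\sqrt5)/4<2.37<\ln11$. Thus $h(d)<\frac{11}4$, and \eqref{goal} follows because $M\le m$.

\medskip\noindent\emph{Case 3: $d=\infty$.}
Let $k=\lfloor\sqrt{np^2/12}\rfloor$, and assign the edges of $G$ uniformly and independently to $k$ classes. This splits $G$ into $k$ edge-disjoint graphs, each distributed as $G_{n,p/k}$, and $n(p/k)^2\to12$. By Corollary~\ref{pack},
\[
\E\nu(G)\ \ge\ k\,\E\nu(G_{n,p/k})\ \ge\ k\cdot\frac m{3k}\bigl(1-\tfrac15-o(1)\bigr)=\bigl(\tfrac4{15}-o(1)\bigr)m .
\]
Since $\E\tau(G)\le m/2$, we get $\E X\ge(\frac1{30}-o(1))m$. This gives \eqref{goal} and completes the proof. \qed

\begin{remark}
The argument also recovers both packing theorems of \cite{KP}. By \eqref{ES} we have $\Var\nu(G)\le m$, so the bound of Corollary~\ref{pack} holds for $\nu(G)$ itself with high probability. Replacing $12$ in Case~3 by an arbitrarily large constant shows that $\nu(G)\sim m/3$ with high probability whenever $np^2\to\infty$.
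\end{remark}

\end{document}
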